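\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A Finiteness Theorem for Conjugate Algebraic Integers in Domains of Capacity One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a closed Jordan domain which is symmetric with respect to the real axis. By the theorems of Fekete and Szeg\H{o}, $K$ contains finitely many complete sets of conjugate algebraic integers if its logarithmic capacity is less than one, and infinitely many if it is greater than one. We prove that the second conclusion fails at capacity one, even for strictly convex domains with analytic boundary. In fact, if $K$ has analytic boundary and capacity one, then almost every domain in a natural family of analytic perturbations of $K$, all of capacity one, contains only finitely many such sets. We also show that, for large $n$, any continuum of capacity one contains at most $n^8$ such sets of degree $n$. As a consequence, the number of totally real algebraic integers of degree $n$ and span at most $4$, up to integer translation, grows at most polynomially in $n$.
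\end{abstract}

\noindent\emph{Mathematics Subject Classification (2020):} 11R06, 11C08, 30C85, 31A15

\noindent\emph{Keywords:} Conjugate algebraic integers, Faber polynomial, Fekete--Szeg\H{o} theorem, Green's function, Logarithmic capacity, Small span

\section{Introduction}

Let $K\subset\C$ be compact, and let $\capa K$ be its logarithmic capacity. We write $\I_n$ for the set of monic irreducible polynomials of degree $n$ in $\Z[z]$, and put
\[
\I_n(K):=\bigl\{P\in\I_n:\text{all zeros of $P$ lie in $K$}\bigr\},\qquad
\I(K):=\bigcup_{n\geq1}\I_n(K).
\]
The elements of $\I(K)$ correspond to the \emph{complete sets of conjugate algebraic integers} in $K$. The problem is to decide whether $\I(K)$ is finite. Since $\I(K)$ depends only on the intersection of $K$ with its mirror image in the real axis, one assumes that $K$ is \emph{symmetric} with respect to this axis. Fekete\,\cite{Fekete} proved that $\I(K)$ is finite if $\capa K<1$. Fekete and Szeg\H{o}\,\cite{FS} proved that if $\capa K\geq1$, then $\I(U)$ is infinite for every compact neighbourhood $U$ of $K$. It follows that $\I(K)$ itself is infinite for every symmetric closed Jordan domain of capacity greater than one. Robinson\,\cite{Rob62,Rob64} obtained the same conclusion for finite unions of real intervals.

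The case $\capa K=1$ is not covered by these theorems, and it is recorded as open by Pritsker\,\cite[Sec.\,1]{Pri05}; for intervals of length $4$, see also Serre\,\cite[Sec.\,1.6]{Serre}. The set $\I(K)$ is infinite for the closed unit disc, for $[-2,2]$, for their inverse images under monic integer polynomials, and for the filled Julia sets of such polynomials. It can be empty if $K$ is thin: a circle of radius one with a transcendental real centre contains no algebraic number. This obstruction disappears when $K$ is the closure of its interior, and one might expect that $U$ can then be replaced by $K$; compare \cite[Rem.\,2.1]{HN}. The recent existence theorems of Smith\,\cite{Smith}, Orloski and Sardari\,\cite{OS}, Qu and Yang\,\cite{QY}, and Bayraktar and Efe\,\cite{BE}, as well as the quantitative result of Dubickas\,\cite{Dub} for discs, either require capacity greater than one or enlarge the set. We know of no earlier example of a symmetric, smoothly bounded Jordan domain of capacity one for which $\I(K)$ is finite.

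We show that such domains exist and are typical. Let $K$ be a symmetric closed Jordan domain with analytic boundary and $\capa K=1$, and let $\psi(w)=w+c_0+c_1/w+\ldots$ be its exterior conformal map. Let $K_\xi$ be the domain with exterior map
\begin{equation}\label{psi-xi}
\psi_\xi(w):=\psi(w)+\sum_{k=1}^\infty\xi_kw^{1-k},
\end{equation}
where the $\xi_k$ are independent and uniformly distributed in $[-\varepsilon\rho^k,\varepsilon\rho^k]$, with $\rho<1$ close to one and $\varepsilon>0$ small. Each $K_\xi$ is symmetric, has analytic boundary and has capacity exactly one. Our main result is that
\begin{equation}\label{main}
\I(K_\xi)\ \text{is finite for almost every}\ \xi.
\end{equation}
Along the way we prove that every continuum $E$ of capacity one satisfies
\begin{equation}\label{count0}
\#\I_n(E)\leq n^8\qquad(n\geq n_0),
\end{equation}
with an absolute constant $n_0$. We have not found a polynomial bound in the literature even for a general interval of length $4$. Whether $\I(E)$ is finite for such an interval with non-integer endpoints is not decided here.

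Section\,2 contains two counting results for conjugate algebraic integers on a continuum, one of which is \eqref{count0}. In Section\,3 we combine them with a volume estimate in the parameter space and obtain a quantitative form of \eqref{main}.

\section{Properties of Conjugate Algebraic Integers on a Continuum}

We begin with some classical facts on Faber polynomials, see \cite[Ch.\,1 and 3]{Pom}. Let $\psi(w)=w+c_0+c_1/w+\ldots$ be holomorphic and univalent for $|w|>e^{t_0}$, where $t_0\in\R$. For $t\geq t_0$, the set
\[
E_t:=\C\setminus\psi\bigl(\{|w|>e^t\}\bigr)
\]
is a continuum of capacity $e^t$ and of diameter at most $4e^t$. The Faber polynomials are defined by $F_0:=1$ and
\begin{equation}\label{Faber}
\log\frac{\psi(w)-z}{w}=-\sum_{k=1}^\infty\frac{F_k(z)}{k}\,w^{-k}.
\end{equation}
The polynomial $F_k$ is monic of degree $k$, and the series converges for $z\in E_t$ and $|w|>e^t$.

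\begin{lemma}\label{Lemma-Faber}
If $t\geq t_0$, $z\in E_t$ and $k\geq1$, then $|F_k(z)|\leq3ke^{kt}$.
\end{lemma}
\begin{proof}
By continuity we may assume $t>t_0$. By the bound on the diameter and the maximum principle, $|(\psi(w)-z)/w|\leq4$ for $|w|>e^t$. Hence the function in \eqref{Faber} has real part at most $\log4$ there, and it vanishes at infinity. Carath\'eodory's coefficient inequality gives $|F_k(z)|/k\leq2\log4\cdot e^{kt}$.
\end{proof}

The first counting result says that few algebraic integers can have half of their conjugates well inside a set of capacity close to one. It is a variant of Fekete's discriminant argument \cite{Fekete}.

\begin{lemma}\label{Lemma-Depth}
There is an absolute constant $\delta_*\in(0,1)$ with the following property. Let $0<\delta\leq\delta_*$ and $t_0\leq-\delta$. Let $Q\in\Z[z]$ be monic of degree $D$ with simple zeros. If all zeros of $Q$ lie in $E_{\delta/8}$ and at least half of them lie in $E_{-\delta}$, then $D\leq\delta^{-3/2}$.
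\end{lemma}
\begin{proof}
Let $\alpha_1,\ldots,\alpha_D$ be the zeros. The determinant $\det(F_k(\alpha_i))$, where $0\leq k<D$ and $1\leq i\leq D$, equals the Vandermonde determinant. Its square is the discriminant of $Q$, so its modulus is at least one. Each of its $D!$ terms has the form $\pm\prod_iF_{k_i}(\alpha_i)$, where the $k_i$ are a permutation of $0,\ldots,D-1$. The sum of all $k_i$ is at most $D^2/2$, and the sum of those $k_i$ with $\alpha_i\in E_{-\delta}$ is at least $D^2/8-D/4$. By Lemma\,\ref{Lemma-Faber},
\[
1\leq D!\,(3D)^D\exp\Bigl(\frac{\delta D^2}{16}-\frac{\delta D^2}{8}+\frac{\delta D}{4}\Bigr),
\]
and therefore $\delta D\leq16\log(3D^2)+4$. If $D>\delta^{-3/2}$, then $\delta D>D^{1/3}$, so $D$ is bounded by an absolute constant. This contradicts $D>\delta_*^{-3/2}$ if $\delta_*$ is small enough.
\end{proof}

For the second counting result we need a bound for spherical codes. The cubic polynomial in the proof is of the kind used in the linear programming method of Delsarte, Goethals and Seidel\,\cite{DGS}, and the comparison of trace and rank is a standard device, see \cite{Alon}.

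\begin{lemma}\label{Lemma-Code}
Let $R\geq1$ and $\gamma:=1/(6\sqrt R)$. Let $(t_{ij})$ be a real positive semidefinite $N\times N$ matrix with $t_{ii}=1$ and $t_{ij}\leq\gamma$ for $i\neq j$. Suppose that some real matrix $(s_{ij})$ of rank at most $R$ satisfies $|s_{ij}-t_{ij}|\leq\gamma$ for all $i,j$. Then $N\leq41R^{3/2}$.
\end{lemma}
\begin{proof}
The trace of a matrix is at most the sum of its singular values. Hence $N/2\leq\sum_is_{ii}\leq\sqrt R\,(\sum_{i,j}s_{ij}^2)^{1/2}$, and so
\[
\Bigl(\sum_{i,j}t_{ij}^2\Bigr)^{1/2}\geq3\gamma N-\gamma N=2\gamma N.
\]
By Schur's product theorem, $\sum_{i,j}t_{ij}^3\geq0$. The polynomial
\[
p(t):=(t-\gamma)(t+2\gamma)^2=t^3+3\gamma t^2-4\gamma^3
\]
satisfies $p(t_{ij})\leq0$ for $i\neq j$, and $p(1)\leq3/2$. Thus
\[
\tfrac32N\geq\sum_{i,j}p(t_{ij})\geq12\gamma^3N^2-4\gamma^3N^2=8\gamma^3N^2,
\]
that is, $N\leq\frac3{16}\gamma^{-3}\leq41R^{3/2}$.
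\end{proof}

Next, we recall the energy inner product, see \cite[Ch.\,I]{Landkof}. All measures below are real, have compact support, and are linear combinations of positive measures with continuous potentials. Put
\[
U^\sigma(z):=\int\log|z-\zeta|\,d\sigma(\zeta),\qquad
I(\sigma,\sigma'):=-\int U^\sigma\,d\sigma'.
\]
On measures of total mass zero, $I$ is an inner product, and the corresponding norm is given by
\begin{equation}\label{Energy}
\|\sigma\|^2:=I(\sigma,\sigma)=\frac1{2\pi}\int_\C|\nabla U^\sigma|^2\,dx\,dy.
\end{equation}
For such $\sigma$ and for Lipschitz functions $f$ with compact support, Green's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{Test}
\Bigl|\int f\,d\sigma\Bigr|^2\leq\frac{\|\sigma\|^2}{2\pi}\int_\C|\nabla f|^2\,dx\,dy.
\end{equation}
The arithmetic input of the next proof includes the integrality of resultants, which is used in this subject as in Smyth\,\cite{Smyth} and Serre\,\cite[Sec.\,1.3]{Serre}.

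\begin{theorem}\label{Thm-Count}
There is an absolute constant $n_0$ such that, for every $n\geq n_0$ and every continuum $E\subset\C$ with $\capa E\leq\exp(n^{-5})$,
\[
\#\I_n(E)\leq n^8.
\]
\end{theorem}
\begin{proof}
Put $\tau:=n^{-5}$. We may assume that $E$ is not a point. After filling in its holes and passing to a sublevel set of its Green's function, we may assume that $E=E_\tau$ for a map $\psi$ as above with $t_0=\tau$. Let $\varphi$ be the inverse of $\psi$, and let $\Gamma$ be the analytic Jordan curve $\psi(\{|w|=e^{2\tau}\})$. The equilibrium measure $\mu$ of $\Gamma$ is the image of the normalized arc length on $|w|=e^{2\tau}$, and $U^\mu=\log|\varphi|$ on and outside $\Gamma$. For $\alpha\in E$, let $\omega_\alpha$ be the harmonic measure at $\alpha$ of the interior of $\Gamma$. For $P\in\I_n(E)$, define
\[
\nu_P:=\sum_{P(\alpha)=0}\omega_\alpha,\qquad\sigma_P:=\nu_P-n\mu.
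\]
On and outside $\Gamma$ we have $U^{\nu_P}=\log|P|$. Hence, by \eqref{Faber} and Lemma\,\ref{Lemma-Faber}, for $|w|\geq e^{2\tau}$,
\begin{equation}\label{Series}
U^{\sigma_P}(\psi(w))=\log\Bigl|\frac{P(\psi(w))}{w^n}\Bigr|
=\re\sum_{k=1}^\infty b_k(P)w^{-k},\qquad|b_k(P)|\leq3ne^{k\tau},
\end{equation}
where $b_k(P):=-\frac1k\sum_{P(\alpha)=0}F_k(\alpha)$. In particular, $\int U^{\sigma_P}d\mu=0$, so that
\begin{equation}\label{Gram}
I(\sigma_P,\sigma_Q)=-\int U^{\sigma_P}\,d\nu_Q=2n^2\tau-\int\log|P|\,d\nu_Q.
\end{equation}
We need three properties of this Gram matrix.
\begin{enumerate}
\item[1.] If $P\neq Q$, then by subharmonicity
\[
\int\log|P|\,d\nu_Q\geq\sum_{Q(\alpha)=0}\log|P(\alpha)|\geq0,
\]
since the resultant of $P$ and $Q$ is a nonzero integer. Thus $I(\sigma_P,\sigma_Q)\leq2n^{-3}$.
\item[2.] If $P\neq Q$, then $P-Q$ has degree $n-k$ for some $1\leq k\leq n$, and its leading coefficient $c$ is a nonzero integer. Since $\log(P/Q)(\psi(w))=cw^{-k}+\ldots$, we have $b_k(P)-b_k(Q)=c$. We restrict the integral in \eqref{Energy} to the exterior of $\Gamma$ and use its conformal invariance. For $n\geq2$ this gives
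\[
\|\sigma_P-\sigma_Q\|^2\geq\frac12\sum_{j=1}^\infty j\,|b_j(P)-b_j(Q)|^2e^{-4j\tau}\geq\frac12e^{-4n\tau}\geq\frac14.
\]
Hence at most one $P$ has $\|\sigma_P\|<1/4$. We discard it.
\item[3.] Let $L:=\lceil20n^5\log n\rceil$. The real matrix with entries
\[
-\re\sum_{k=1}^Lb_k(P)\int\varphi^{-k}\,d\nu_Q
\]
has rank at most $2L$. By \eqref{Series} and \eqref{Gram}, these entries differ from $I(\sigma_P,\sigma_Q)$ by at most $3n^2\sum_{k>L}e^{-k\tau}\leq3n^{-13}$.
\end{enumerate}
Divide the entries of both matrices by $\|\sigma_P\|\,\|\sigma_Q\|\geq1/16$. The normalized Gram matrix has off-diagonal entries at most $32n^{-3}$, and it lies entrywise within $48n^{-13}$ of a matrix of rank at most $2L$. For large $n$, both numbers are smaller than $1/(6\sqrt{2L})$. Lemma\,\ref{Lemma-Code} now gives $\#\I_n(E)\leq1+41(2L)^{3/2}$, which is at most $n^8$ for large $n$.
\end{proof}

The \emph{span} of a polynomial with real zeros is the difference between its largest and smallest zero. Polynomials of span less than $4$ have been tabulated in low degrees, see \cite{Rob-span,CDS}. Theorem\,\ref{Thm-Count} bounds their number in all large degrees.

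\begin{corollary}\label{Cor-Span}
For $n\geq n_0$, there are at most $n^{13}$ polynomials in $\I_n$ with real zeros and span at most $4$, up to translation of the variable by an integer.
\end{corollary}
\begin{proof}
Translate the smallest zero into $[0,1)$. Then all zeros lie in one of the intervals $[jn^{-5},(j+1)n^{-5}+4]$, $0\leq j<n^5$. Each of them has capacity $1+n^{-5}/4\leq\exp(n^{-5})$.
\end{proof}

\section{A Finiteness Theorem for Analytic Jordan Domains}

Let $K$ be a symmetric closed Jordan domain with analytic boundary and $\capa K=1$. Its exterior map $\psi(w)=w+c_0+c_1/w+\ldots$ has real coefficients, and it is holomorphic and univalent in a neighbourhood of $\{|w|\geq r_0\}$ for some $r_0\in(0,1)$. Fix $\lambda\geq2$ with $2/\lambda\leq|\psi'(w)|\leq\lambda/2$ for $|w|\geq r_0$, and define
\begin{equation}\label{Constants}
c_*:=\frac1{9000\lambda^4},\qquad A:=\frac{11}{c_*},\qquad\rho_0:=\max\bigl\{r_0,e^{-1/(8A)}\bigr\}.
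\end{equation}
Let $\rho_0<\rho<1$ and $r:=\sqrt\rho$. For $\varepsilon>0$, we equip
\[
\Xi:=\prod_{k=1}^\infty[-\varepsilon\rho^k,\varepsilon\rho^k]
\]
with the product of the normalized Lebesgue measures. On $\{|w|\geq r\}$, the map $\psi$ is bi-Lipschitz, and for $\xi\in2\Xi$ the series in \eqref{psi-xi} has Lipschitz constant $O(\varepsilon)$. We take $\varepsilon$ so small that, for all $\xi\in2\Xi$, the map $\psi_\xi$ is univalent on $\{|w|\geq r\}$ and
\begin{equation}\label{lambda}
1/\lambda\leq|\psi_\xi'(w)|\leq\lambda\qquad(|w|\geq r).
\end{equation}
Then $K_\xi:=\C\setminus\psi_\xi(\{|w|>1\})$ is a symmetric closed Jordan domain with analytic boundary and capacity one.

Let $\varphi_\xi$ be the inverse of $\psi_\xi$. On $\psi_\xi(\{|w|>r\})$ we put
\[
G_\xi(z):=\log|\varphi_\xi(z)|,\qquad\theta_\xi(z):=\arg\varphi_\xi(z),
\]
and elsewhere we put $G_\xi(z):=\log r$. The function $G_\xi(z)$ is continuous in $(\xi,z)$ and uniformly Lipschitz in $z$. The Green's function of the complement of $K_\xi$ with pole at infinity is $g_\xi:=\max\{G_\xi,0\}$. For $t\geq\log r$, the set $\{G_\xi\leq t\}$ is the continuum $E_t$ of Section\,2 belonging to $\psi_\xi$.

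From now on, the constants in $O(\cdot)$ and the meaning of ``large $n$'' may depend on $K$, $r_0$, $\lambda$, $\rho$ and $\varepsilon$, but on nothing else. We often omit the index $\xi$.

The following equidistribution estimate is obtained by the energy method of Favre and Rivera-Letelier\,\cite{FRL} and Pritsker\,\cite{Pri11}. We include the proof, since we need uniformity in $\xi$. Call a point $z$ \emph{near} if $|G_\xi(z)|\leq3n^{-1/2}$.

\begin{lemma}\label{Lemma-Equi}
Let $n$ be large, let $\xi\in2\Xi$, and let $P\in\I_n$ satisfy $G_\xi(\alpha)\leq n^{-1/2}$ at all its zeros. Let $T\geq0$ be a $2\pi$-periodic $C^1$ function with $|T|+|T'|\leq H$. Then the sum over the near zeros of $P$ satisfies
\[
\sum_{\alpha\ \mathrm{near}}T(\theta_\xi(\alpha))\leq\frac n{2\pi}\int_0^{2\pi}T(\theta)\,d\theta+O(Hn^{3/4}).
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the equilibrium measure of $K_\xi$, so that $U^\mu=g_\xi$ and $I(\mu,\mu)=0$. Let $\nu$ be the sum, over all zeros $\alpha$, of the uniform probability measures on the circles $|z-\alpha|=n^{-1/2}$. By subharmonicity, and since the discriminant of $P$ is a nonzero integer,
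\[
I(\nu,\nu)\leq-\sum_{\alpha\neq\alpha'}\log|\alpha-\alpha'|+\frac n2\log n\leq\frac n2\log n.
\]
Moreover, $g_\xi=O(n^{-1/2})$ on the support of $\nu$. Therefore
\[
\|\nu-n\mu\|^2=I(\nu,\nu)+2n\int g_\xi\,d\nu=O(n^{3/2}).
\]
Fix a smooth function $\chi:\R\to[0,1]$ which equals one in a neighbourhood of zero and has compact support in $(\log r,-\log r)$. The function $f:=\chi(G_\xi)\,T(\theta_\xi)$, extended by zero, is nonnegative, is supported in a fixed disc, and has Lipschitz constant $O(H)$. Hence, by \eqref{Test},
\[
\sum_{P(\alpha)=0}f(\alpha)=\int f\,d\nu+O(Hn^{1/2})=n\int f\,d\mu+O(Hn^{3/4}).
\]
Here $\int f\,d\mu$ is the mean value of $T$, and $f=T(\theta_\xi)$ at all near points.
\end{proof}

For polynomials of degree $n$ we shall vary only the first $d$ parameters, where
\[
m:=\lceil A\log n\rceil,\qquad d:=2m-1.
\]
By \eqref{Constants}, we have
\begin{equation}\label{Room}
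\rho^d\geq\rho\,n^{-1/4}.
\end{equation}
Write $\partial_k:=\partial/\partial\xi_k$. Differentiating $\psi_\xi(w)=z$ at a fixed $z$ with $G(z)>\log r$ gives $\partial_kw=-w^{1-k}/\psi_\xi'(w)$, where $w=\varphi_\xi(z)$. Thus
\begin{equation}\label{Derivative}
\partial_kG(z)=-\re\frac{w^{-k}}{\psi_\xi'(w)}.
\end{equation}
If $z$ is near and $k\leq d$, then $w^{-k}=e^{-ik\theta(z)}(1+O(mn^{-1/2}))$. From \eqref{lambda}, \eqref{Derivative} and one more differentiation we get, for large $n$,
\begin{equation}\label{Bounds}
|\partial_kG(z)|\leq2\lambda,\qquad\partial_k^2G(z)=O(m).
\end{equation}
With the weights $M_k:=1-|k-m|/m$, define the kernel
\[
\kappa(z,z'):=\sum_{k=1}^dM_k\,\partial_kG(z)\,\partial_kG(z').
\]

\begin{lemma}\label{Lemma-Kernel}
Let $n$, $\xi$ and $P$ be as in Lemma\,\ref{Lemma-Equi}, with $n$ large. Then, for every near point $z$ and every set $S$ of at least $n/2$ near zeros of $P$,
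\[
\frac1n\sum_{\alpha\ \mathrm{near}}|\kappa(z,\alpha)|\leq3\lambda^2,\qquad
\frac1n\sum_{\alpha\in S}\kappa(\alpha,\alpha)\geq\frac m{5\lambda^2}.
\]
\end{lemma}
\begin{proof}
Put
\[
\Lambda(\zeta):=\sum_{k=1}^dM_k\zeta^k=\frac\zeta m\,(1+\zeta+\ldots+\zeta^{m-1})^2.
\]
Then $\Lambda(1)=m$, and $\Phi(\theta):=|\Lambda(e^{i\theta})|$ is the Fej\'er kernel. It is even, has mean value one, and satisfies $|\Phi|+|\Phi'|=O(m^2)$. Let $z,z'$ be near points with angles $\theta,\theta'$, and let $a,a'$ be the values of $1/\psi_\xi'$ at $\varphi_\xi(z),\varphi_\xi(z')$. By \eqref{Derivative},
\[
\kappa(z,z')=\tfrac12\re\Bigl(a\overline{a'}\,\Lambda\bigl(e^{-i(\theta-\theta')}\bigr)+aa'\,\Lambda\bigl(e^{-i(\theta+\theta')}\bigr)\Bigr)+O(m^2n^{-1/2}).
\]
For large $n$, it follows from \eqref{lambda} that
\begin{align*}
|\kappa(z,z')|&\leq\tfrac12\lambda^2\bigl(\Phi(\theta-\theta')+\Phi(\theta+\theta')\bigr)+1,\\
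\kappa(z,z)&\geq\frac m{2\lambda^2}-\tfrac12\lambda^2\Phi(2\theta)-1.
\end{align*}
By Lemma\,\ref{Lemma-Equi}, each of the three sums of $\Phi(\theta\pm\theta(\alpha))$ and $\Phi(2\theta(\alpha))$ over the near zeros is at most $2n$, uniformly in $\theta$. Hence the first average in the lemma is at most $2\lambda^2+1$, and the second is at least $m/(4\lambda^2)-\lambda^2-1$. Since $m\to\infty$, the assertion follows.
\end{proof}

Now fix the coordinates $\xi_k\in[-\varepsilon\rho^k,\varepsilon\rho^k]$ with $k>d$, put $x:=(\xi_1,\ldots,\xi_d)$, and write $G_x$ for $G_\xi$. Let
\[
B:=\prod_{k=1}^d[-\varepsilon\rho^k,\varepsilon\rho^k],\qquad B':=\Bigl(1+\frac1d\Bigr)B,
\]
so that $\vol B'\leq e\vol B$. The next lemma is the central step. If the zeros of $P$ are allowed to move slightly outwards relative to the boundary, then the set of admissible parameters grows by a factor which is exponential in $m$.

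\begin{lemma}\label{Lemma-Flow}
Let $n$ be large, $0<\delta\leq n^{-1/2}$ and $P\in\I_n$. Let $Y\subseteq B$ be a Borel set such that, for every $x\in Y$, all zeros of $P$ satisfy $G_x(\alpha)\leq\delta/100$ and at least half of them satisfy $G_x(\alpha)\geq-\delta$. Then there is a map $\Psi:Y\to B'$ such that $\Psi(Y)$ is a Borel set,
\[
\vol\Psi(Y)\geq e^{c_*m}\vol Y,
\]
and, for all $x\in Y$ and all zeros $\alpha$ of $P$,
\begin{equation}\label{Move}
G_{\Psi(x)}(\alpha)\leq\max\{G_x(\alpha),-\delta\}+\delta/100.
\end{equation}
\end{lemma}
\begin{proof}
Choose a smooth nondecreasing function $\beta:\R\to[0,1]$ with $\beta=0$ on $(-\infty,-3\delta]$ and $\beta'\geq1/(5\delta)$ on $[-2\delta,\delta]$. Let $W$ be the open set of interior points $x$ of $B'$ for which $G_x(\alpha)<\delta$ at all zeros of $P$. On $W$, define a vector field $X=(X_1,\ldots,X_d)$ by
\[
X_k(x):=\frac{M_k}n\sum_{P(\alpha)=0}\beta(G_x(\alpha))\,\partial_kG_x(\alpha).
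\]
Terms with $G_x(\alpha)\leq-3\delta$ are read as zero. Since $-3\delta>\log r$ for large $n$, the field is smooth, and only near zeros contribute to it. Lemma\,\ref{Lemma-Kernel} applies at every point of $W$.

By \eqref{Bounds}, $|X_k|\leq2\lambda$. Along a solution of $\dot x=X(x)$, any zero $\alpha$ with $|G_x(\alpha)|\leq3\delta$ satisfies
\begin{equation}\label{Speed}
\Bigl|\frac d{dt}G_x(\alpha)\Bigr|=\Bigl|\frac1n\sum_{\alpha'\ \mathrm{near}}\beta(G_x(\alpha'))\,\kappa(\alpha,\alpha')\Bigr|\leq3\lambda^2.
\end{equation}
Put $t_1:=\delta/(300\lambda^2)$, and consider the solution $x(t)$ with $x(0)\in Y$. As long as it exists and $0\leq t\leq t_1$, each coordinate changes by at most $2\lambda t_1\leq n^{-1/2}$. By \eqref{Room}, this is less than $\varepsilon\rho^d/(2d)$ for large $n$. Moreover, \eqref{Speed} gives
\[
G_{x(t)}(\alpha)\leq\max\{G_{x(0)}(\alpha),-\delta\}+\delta/100\leq\delta/50
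\]
for all zeros. Thus the solution remains in a compact subset of $W$, and it exists up to time $t_1$. We define $\Psi(x(0)):=x(t_1)$. Then \eqref{Move} holds, and $\Psi$ is the restriction of a diffeomorphism between open sets.

Let $S$ be the set of zeros with $G_{x(0)}(\alpha)\geq-\delta$. It has at least $n/2$ elements, and by \eqref{Speed} they satisfy $G_{x(t)}(\alpha)\in[-2\delta,\delta]$ for $0\leq t\leq t_1$. We have
\[
\operatorname{div}X=\frac1n\sum_{\alpha\ \mathrm{near}}\Bigl(\beta'(G_x(\alpha))\,\kappa(\alpha,\alpha)+\beta(G_x(\alpha))\sum_{k=1}^dM_k\,\partial_k^2G_x(\alpha)\Bigr).
\]
All terms $\beta'(G_x(\alpha))\,\kappa(\alpha,\alpha)$ are nonnegative, and we keep only those with $\alpha\in S$. By Lemma\,\ref{Lemma-Kernel}, \eqref{Bounds} and $1/\delta\geq n^{1/2}$, along the solution
\[
\operatorname{div}X\geq\frac m{25\lambda^2\delta}-O(m^2)\geq\frac m{30\lambda^2\delta}
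\]
for large $n$. By Liouville's formula, the Jacobian of $\Psi$ on $Y$ is at least $\exp(t_1m/(30\lambda^2\delta))=e^{c_*m}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Thm-Main}
Let $K$ be a symmetric closed Jordan domain with analytic boundary and capacity one. Let $\rho_0<\rho<1$, with $\rho_0$ as in \eqref{Constants}, and let $\varepsilon>0$ be sufficiently small. Then, for almost every $\xi\in\Xi$, all but finitely many algebraic integers $\alpha$ have a conjugate $\alpha'$ with
\begin{equation}\label{House}
g_\xi(\alpha')>(\deg\alpha)^{-6}.
\end{equation}
In particular, for almost every $\xi\in\Xi$, the domain $K_\xi$ contains only finitely many complete sets of conjugate algebraic integers.
\end{theorem}
\begin{proof}
Let $Z_n$ be the set of $\xi\in\Xi$ for which some $P\in\I_n$ satisfies $G_\xi(\alpha)\leq n^{-6}$ at all its zeros. These zeros lie in a fixed disc, so only finitely many $P$ can occur for each $n$, and $Z_n$ is closed. By the Borel--Cantelli lemma, it suffices to show that $Z_n$ has measure at most $n^{-2}$ for large $n$. By Fubini's theorem, we may fix the $\xi_k$ with $k>d$ and estimate the corresponding section $Z\subseteq B$ of $Z_n$.

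Put $\delta_j:=2^jn^{-5}$ for $0\leq j\leq J$, where $J$ is the largest integer with $\delta_J\leq n^{-1/2}$. Then $\delta_J>\frac12n^{-1/2}$, and $J+1\leq7\log n$ for large $n$. Suppose that $x\in B$ and $P\in\I_n$ satisfy $G_x(\alpha)\leq n^{-6}$ at all zeros. Then at least half of the zeros satisfy $G_x(\alpha)\geq-\delta_J$. Otherwise Lemma\,\ref{Lemma-Depth} would give $n\leq(2\sqrt n)^{3/2}$, which is false for large $n$. Let $j$ be the least index such that at least half of the zeros satisfy $G_x(\alpha)\geq-\delta_j$. For given $P$ and $j$, let $Y_{P,j}$ be the Borel set of those $x$ which lead to this index. Thus
\[
Z=\bigcup_{j=0}^J\ \bigcup_{P\in\I_n}Y_{P,j}.
\]
Since $n^{-6}\leq\delta_j/100$, Lemma\,\ref{Lemma-Flow} applies to $Y_{P,j}$ with $\delta=\delta_j$. Let $Y_{P,j}^*\subseteq B'$ be its image.

We claim that, for fixed $j$, every $y\in B'$ lies in $Y^*_{P,j}$ for at most $n^8$ polynomials $P$. By \eqref{Move}, all zeros of such a polynomial satisfy $G_y(\alpha)\leq\delta_j/50$. There are two cases.
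\begin{enumerate}
\item[1.] $j=0$: All these zeros lie in the continuum $\{G_y\leq n^{-5}\}$, which has capacity $\exp(n^{-5})$. The claim follows from Theorem\,\ref{Thm-Count}.
\item[2.] $j\geq1$: By the minimality of $j$, for each $x\in Y_{P,j}$ more than half of the zeros of $P$ satisfy $G_x(\alpha)<-\delta_j/2$. By \eqref{Move}, more than half of the zeros therefore satisfy $G_y(\alpha)\leq-\delta_j/3$. Let $Q$ be the product of $N$ distinct polynomials $P$ with $y\in Y^*_{P,j}$. It is monic, has integer coefficients and has simple zeros. Since $\delta_j/50\leq\frac18\cdot\delta_j/3$, Lemma\,\ref{Lemma-Depth} applies to $Q$ with $\delta=\delta_j/3$. Hence $Nn\leq(3n^5)^{3/2}\leq n^8$ for large $n$.
\end{enumerate}
This proves the claim. Since $e^{c_*m}\geq n^{c_*A}=n^{11}$, we obtain for each $j$
\[
\sum_P\vol Y_{P,j}\leq n^{-11}\sum_P\vol Y^*_{P,j}\leq n^{-3}\vol B'\leq e\,n^{-3}\vol B.
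\]
Summing over $j$ gives $\vol Z\leq7e\,n^{-3}\log n\cdot\vol B\leq n^{-2}\vol B$ for large $n$, as required.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The exceptional null set cannot be omitted. If $K$ is the closed unit disc, then $K_0=K$ contains all roots of unity. The theorem also does not identify an individual parameter $\xi$ outside the exceptional set.
\item By the Fekete--Szeg\H{o} theorem, the right-hand side of \eqref{House} cannot be replaced by a positive constant. We have not tried to optimize the exponents in Theorems\,\ref{Thm-Count} and \ref{Thm-Main}.
\item The proof needs a multiple of $\log n$ free parameters for degree $n$, and \eqref{Room} shows that analytic curves provide that many. Intervals of length $4$ form a family with only one parameter, so the argument does not give finiteness for them. For these intervals, our result is the polynomial bound of Theorem\,\ref{Thm-Count}.
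\end{enumerate}
\end{remark}

Finally, we restate the result in terms of heights. Let $K$ be a symmetric continuum of capacity one with Green's function $g_K$. Let $\alpha$ be an algebraic number of degree $n$ with conjugates $\alpha_1,\ldots,\alpha_n$, and let $a>0$ be the leading coefficient of its minimal polynomial over $\Z$. Rumely's height \cite{Rum} is
\[
h_K(\alpha):=\frac1n\Bigl(\log a+\sum_{i=1}^ng_K(\alpha_i)\Bigr).
\]
For the unit disc this is the Weil height, which vanishes at infinitely many points. For the domains below, $h_K$ takes arbitrarily small positive values by the Fekete--Szeg\H{o} theorem, but it vanishes at only finitely many points.

\begin{corollary}\label{Cor-Height}
Every symmetric closed Jordan domain with analytic boundary and capacity one can be approximated, in the sense of uniform convergence of the exterior maps in a neighbourhood of the unit circle, by domains $K$ of the same kind for which $\I(K)$ is finite and
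\[
h_K(\alpha)\geq(\deg\alpha)^{-7}
\]
for all but finitely many algebraic numbers $\alpha$. In particular, there are strictly convex domains $K$ with these properties arbitrarily close to the unit disc.
\end{corollary}
\begin{proof}
Fix $\rho$, take $K=K_\xi$ with $\xi$ as in Theorem\,\ref{Thm-Main}, and let $\varepsilon\to0$. The maps $\psi_\xi$ converge to $\psi$ uniformly on $\{|w|\geq r\}$. Hence their derivatives converge on the unit circle, and for $\psi(w)=w$ the boundary of $K_\xi$ eventually has positive curvature. For algebraic integers, the height bound follows from \eqref{House}. If $\alpha$ is not an algebraic integer and has degree $n\geq2$, then $h_K(\alpha)\geq(\log2)/n\geq n^{-7}$. Finally, since $g_K(z)-\log^+|z|$ is bounded, only finitely many rational numbers satisfy $h_K(\alpha)<1$.
\end{proof}

\end{document}
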